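\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\title{Essential tori in quadrilateral coordinates\\ with vertex links of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton and Tillmann showed that a toroidal 3--manifold has an essential torus on an extremal ray of the cone of closed normal surfaces in quadrilateral coordinates, provided that all ideal vertex links are tori. We treat links of arbitrary genus. Some essential torus always lies on a face whose dimension is bounded linearly in the genera of the links, independently of the size of the triangulation. If the manifold contains no Klein bottle and no non-separating torus, the bound is $1+\sum(2g_i-3)$, summed over the links of genus $g_i\ge2$. We construct ideal triangulations attaining this value for every list of such genera. In particular, the extremal ray statement is false as soon as a link of genus two is allowed.
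\end{abstract}

\section{Introduction}

Normal surface algorithms rest on theorems that locate an interesting surface in a small part of a polyhedral cone. The model is the theorem of Jaco and Oertel~\cite{JO}, which finds an incompressible surface on an extremal ray. Tollefson~\cite{ToQ} transferred it to quadrilateral coordinates. Burton and Tillmann~\cite[Theorem~1]{BT} extended it to \emph{mixed} triangulations $\tri$, which may have both material and ideal vertices, using the cone $Q_0(\tri)$ of closed normal surfaces in quadrilateral coordinates.

Their theorem has three parts. A closed essential surface $S$ yields an essential surface on an extremal ray of $Q_0(\tri)$. This surface can be chosen with $\chi<0$ if $\chi(S)<0$. It can be chosen to be a torus if $S$ is a torus \emph{and every ideal vertex link is a torus}.

In standard coordinates the boundary plays no such role, since Euler characteristic is linear there (see \cite{JO,JT}). It is therefore natural to ask whether the last hypothesis is needed. We show that it is, and we prove a theorem that holds without it. The results are stated in \S\ref{s:results} and the arguments are outlined in \S\ref{s:overview}.

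\subsection{Summary of the results}\label{s:results}

Write $x(F)$ for the quadrilateral coordinate of a closed normal surface $F$. The \textbf{carrier} of $F$ is the smallest face of $Q_0(\tri)$ containing $x(F)$. A \textbf{$Q_0$--vertex surface} is a connected two-sided normal surface whose carrier has dimension one.

\begin{theorem}\label{t:main}
Let $\tri$ be a mixed triangulation of the interior $M$ of a compact, orientable, irreducible, $\partial$--irreducible 3--manifold, and let $S\subset M$ be a connected closed essential surface.
\begin{enumerate}
\item $S$ is isotopic to a normal surface $F$ such that every $Q_0$--vertex surface in the carrier of $F$ is essential. If $\chi(S)<0$, then one of them has $\chi<0$.
\item Suppose $S$ is a torus. Let $g_1,\dots,g_b$ be the genera of those vertex links of genus at least two that are joined to some essential torus by a $\pi_1$--injective annulus. Then there is an essential normal torus whose carrier has dimension at most
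\[
1+\sum_{i=1}^b\bigl(2g_i-3+r(3g_i-3)\bigr).
\]
One may take $r=9$ in general, $r=1$ if $M$ contains no Klein bottle, and $r=0$ if $M$ contains neither a Klein bottle nor a non-separating torus.
\end{enumerate}
\end{theorem}

The case $r=0$ includes all submanifolds of $S^3$. Part (1) and the case $b=0$ of part (2) contain \cite[Theorem~1]{BT}. They give its torus clause under a weaker hypothesis:

\begin{corollary}
Suppose $M$ contains an essential torus, and no $\pi_1$--injective annulus joins an essential torus to a link of genus at least two. Then some $Q_0$--vertex surface is an essential torus.
\end{corollary}

In general, faces of higher dimension cannot be avoided.

\begin{theorem}\label{t:sharp}
For all $b\ge1$ and $g_1,\dots,g_b\ge2$, there is an ideal triangulation with exactly these link genera, of a manifold $M$ as in Theorem~\ref{t:main}, with the following properties. There is no Klein bottle and no non-separating torus in $M$. There is exactly one normal torus, it is essential, and its carrier has dimension $1+\sum_i(2g_i-3)$.
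\end{theorem}

The smallest example has 15 tetrahedra and a single link, of genus two. It contains an essential torus, but none of its $Q_0$--vertex surfaces is a torus. Theorem~\ref{t:sharp} shows that our bound is exact in the case $r=0$, and that its linear order is optimal in general. We do not know whether one can always take $r=0$.

\subsection{Overview of the proofs}\label{s:overview}

Part (1) is an analogue of Tollefson's results on least weight faces in standard coordinates~\cite{ToI}; see also \cite{DGR}. The argument in \cite[\S3.3]{BT} is designed to give it for a least weight $F$. That argument replaces a summand by an isotopic one, and we do not see how it prevents the replacement from being a vertex link, since links need not have least weight. We therefore give an independent proof. Lemmas~\ref{l:fold} and~\ref{l:swap} follow the ideas of \cite{JO,BT}. The additional ingredient is Lemma~\ref{l:peripheral}, which lets us discard inessential summands by passing to a smaller face.

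For part (2), we minimise a count of quadrilaterals among the tori and Klein bottles in a minimal face. The dimension of the face is then bounded in terms of the number of pieces of the links that are not parallel to this surface. Euler characteristic controls the pieces other than annuli, and too many parallel annuli would give a shortcut along the link. The examples are built so that the pieces are pairs of pants whose weights vary independently.

\section{Preliminaries}

\subsection{Surfaces in 3--manifolds}

Throughout \S\S2--4, $M$ and $\tri$ are as in Theorem~\ref{t:main}. Since $M$ contains an essential surface, it is aspherical, $\pi_1M$ is torsion free, and $M$ contains no projective plane. We use two results of Waldhausen \cite[Lemma~5.3, Corollary~5.5]{Wa} on connected two-sided incompressible surfaces in an orientable, irreducible, $\partial$--irreducible manifold.
\begin{itemize}
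\item[(W1)] A surface that is homotopic, relative to its boundary, into the boundary of the manifold is boundary parallel.
\item[(W2)] Homotopic closed surfaces are isotopic.
\end{itemize}

A closed surface is \textbf{injective} if the fundamental group of each component injects into $\pi_1M$; spheres are allowed. A connected injective surface is \textbf{peripheral} if it is a sphere or its group is conjugate into that of a boundary component. By (W1), a connected two-sided injective surface is essential if and only if it is not peripheral.

For injective surfaces, write $X\preceq Y$ if the group of each non-peripheral component of $X$ is conjugate into the group of a component of $Y$. This relation is transitive.

\begin{lemma}\label{l:ball}
If injective surfaces $X$ and $Y$ agree outside a ball, then $X\preceq Y$.
\end{lemma}

\begin{proof}
Let $X_0$ be a component of $X$ other than a sphere. Each curve in which it meets the boundary of the ball bounds a disc in $X_0$. Removing the outermost discs leaves a connected surface that carries $\pi_1X_0$. This surface cannot lie in the ball, so it lies in $Y$.
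\end{proof}

\subsection{Normal surfaces and fibred neighbourhoods}\label{s:N}

A \textbf{link} is a vertex linking normal surface. Each admissible integer point of $Q_0(\tri)$ represents a closed normal surface, which is unique up to normal isotopy and adding or removing links \cite[Theorem~2.4, Proposition~3.3]{Ti}. The representative without link components is \textbf{link-free}. The carrier of $F$ consists of the points of $Q_0(\tri)$ whose support lies in that of $x(F)$. A closed normal surface is also determined by its numbers of intersections with the edges.

Let $F$ be link-free with carrier $C$. Let $\Sigma$ consist of one copy of each link, and thicken $G=F\cup\Sigma$ to an interval bundle $N(G)$. Thicken the edges and faces of $\tri$ to obtain a handle structure. In each handle, fill in the product regions between adjacent parallel pieces of $G$, except at edges that $F$ misses. These regions form an interval bundle $L$. Then
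\[N=N(G)\cup L\]
is the fibred neighbourhood of a branched surface, as in Floyd and Oertel~\cite{FO}. We put its branch locus in general position. The construction has the following standard properties.
\begin{itemize}
\item[(N1)] $N$ depends only on $C$. The closed surfaces embedded in $N$ transversely to the fibres are, up to normal isotopy, the closed normal surfaces with coordinate in $C$. We call them \textbf{carried}.
\item[(N2)] A closed surface immersed in $N$ transversely to the fibres is a union of normal discs. So it meets the 1--skeleton, and it has the normal coordinates and Euler characteristic of a carried surface.
\item[(N3)] Every fibre of $L$ has an end on $F$. Every component of $L$ has a fibre that is a segment of an edge.
\item[(N4)] Let $\W$ be the space of real weights on the sectors that satisfy the branch equations. Equivalently, $\W$ consists of the real solutions of the standard matching equations that use only the disc types of $G$. Forgetting triangles maps $\W$ onto the span of $C$, with kernel spanned by the links.
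\end{itemize}

A \textbf{vertical annulus} is an embedded annulus that is a union of subarcs of fibres and misses the 1--skeleton. Its boundary curves are its \textbf{ends}. If two horizontal subsurfaces leave its two ends on opposite sides of the annulus, then their union with the annulus can be tilted to be transverse to the fibres.

\subsection{Haken sums and exchange annuli}\label{s:exchange}

Suppose now that $F$ is essential, and let $V$ be a two-sided carried surface. For large $n\ge2$ there is a carried surface $W$ with $V+W=nG$. We place $nG$ in $N(G)$ and call its components \textbf{sheets}.

Each curve of $V\cap W$ is two-sided in both surfaces and leaves behind a vertical \textbf{exchange annulus}, which meets $nG$ exactly in its ends. These annuli are pairwise disjoint. Each one either joins consecutive parallel sheets inside $N(G)$ or crosses $L$. Their ends cut $nG$ into \textbf{patches}. We recover $V$ and $W$ by joining, across each annulus, the patches that leave its two ends on opposite sides.

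An annulus is \textbf{trivial} if its core is null-homotopic. Otherwise it is $\pi_1$--injective. We need the following observation.
\begin{itemize}
\item[$(*)$] Suppose a vertical annulus $E$ meets the sheets only in its ends, and the ends bound disjoint discs $P,D$ on sheets of positive genus. The ball bounded by $P\cup E\cup D$ cannot contain the rest of either sheet. So it fills the corners between $E$ and the two discs, and the discs leave $E$ on the same side. If instead the second end lies on a sphere, we \emph{choose} $D$ on the same side of $E$ as $P$. The ball again fills both corners.
\end{itemize}
If $P$ lies on a copy of $F$ and $D$ lies on a link $B$, then $(B\setminus D)\cup E\cup P$ tilts to a carried surface that agrees with $B$ outside a ball. We call it a \textbf{displaced link}.

\section{Faces of essential surfaces}

Give the edges of $\tri$ positive weights that are linearly independent over $\mathbb Q$. The \textbf{weight} of a surface is its weighted number of intersections with the edges. Normalisation increases none of the intersection numbers. So $S$ is isotopic to a normal surface $F$ of least weight in its isotopy class. By (W2), it has least weight among all embedded surfaces homotopic to it. In \S\S\ref{s:lw}--\ref{s:per}, $N$ is built from this $F$.

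\subsection{Least weight surfaces}\label{s:lw}

\begin{lemma}[No folds]\label{l:fold}
Let $E\subset L$ be a vertical annulus with both ends on the same side of $F$. Then its ends bound no annulus $A\subset F$ such that $A\cup E$ is null-homologous modulo two and $F^*=(F\setminus A)\cup E$ is homotopic to $F$.
\end{lemma}

\begin{proof}
Suppose they do. Since $A\cup E$ is two-sided, $A$ leaves $E$ on the same side at both ends. By (N3) there is a vertical rectangle in $L$ running from a fibre of $E$ to a segment of an edge, and otherwise missing $E$ and the edges. Its horizontal sides both lie in $A$ or both lie in $F\setminus A$.

In the first case $A$ meets an edge, so $F^*$ is lighter than $F$. In the second case, pushing $F^*$ across the rectangle removes two intersections with an edge. Both cases contradict the choice of $F$.
\end{proof}

Let $L^e$ be the union of the components of $L$ that contain a $\pi_1$--injective vertical annulus. Let $N^e$ be the union of $L^e$ with the thickenings of $F$ and of the ideal links.

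\begin{corollary}\label{c:distinct}
In the universal cover $\widetilde M$, every lifted fibre of $L^e$ joins distinct components of the preimage of $G$.
\end{corollary}

\begin{proof}
Otherwise a $\pi_1$--injective vertical annulus $E$ lifts to a strip with both boundary lines on one plane. This plane is a lift of $F$, and the strip lies on one side of it. The two lines bound a strip in the plane that is invariant under $\pi_1E$. So $E$ is homotopic, relative to its ends, into the boundary of $M$ cut along $F$. By (W1) it is parallel to an annulus in $F$, contrary to Lemma~\ref{l:fold}.
\end{proof}

Let $V+W=nG$ as in \S\ref{s:exchange}. Suppose the ends of an exchange annulus bound disc patches on the same side of it. Then we may trade these discs between $V$ and $W$, which removes the annulus. We call this a \textbf{swap}. It changes $V$ by a homotopy and keeps it embedded and carried.

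\begin{lemma}\label{l:swap}
If some exchange annulus is trivial, then a swap is possible.
\end{lemma}

\begin{proof}
Suppose that no swap is possible.

\textbf{Parallel links.} Suppose the annulus at a disc patch $P$ on a link runs to the next parallel copy of that link. No annulus meets the interior of the parallel disc from the side facing $P$. That disc is not a patch, so it contains a disc patch whose annulus continues in the same direction. This cannot go on for ever. Hence the direction is away from the vertex, and we eventually reach a trivial annulus with an end on a copy of $F$.

By (N3), it follows in all cases that some trivial annulus ends on a copy of $F$. An innermost curve then bounds a disc patch $P$ on a copy of $F$. Let $E$ be the annulus at any such patch $P$.

\textbf{The other end of $E$ is not on a link.} If it were, take $D$ and the ball as in $(*)$. An annulus meeting the interior of $D$ from the side away from the vertex would lie in the ball and end on a copy of $F$. This is impossible, as the only part of $nF$ in the ball is the patch $P$. Since $D$ is not a patch, it contains a disc patch whose annulus runs towards the vertex. We have just excluded this.

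\textbf{The other end of $E$ bounds a disc of the same weight.} That end bounds a disc $D$ on a copy of $F$. Suppose $P\subset D$. Since $n\ge2$, an annulus with both ends on one sheet meets it on one side. So $A=D\setminus P$ contradicts Lemma~\ref{l:fold}, because $\pi_2M=0$.

Hence $P$ and $D$ are disjoint, and they leave $E$ on the same side by $(*)$. Replacing either disc by $E$ and a parallel copy of the other gives an embedded surface homotopic to $F$. Thus $P$ and $D$ have equal weight.

\textbf{A cycle of discs.} As $D$ is not a patch, its interior contains another disc patch. Iterating gives a cycle of patches $P_i$, annuli $E_i$ and discs $D_i\supset P_{i+1}$. All these discs have the same weight, so the annuli $D_i\setminus P_{i+1}$ miss the edges. Now $D_{i-1}\setminus P_i$ and $D_i\setminus P_{i+1}$ leave $E_i$ on opposite sides. They therefore join up to a closed immersed surface that is transverse to the fibres and misses the edges. This contradicts (N2).
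\end{proof}

Perform swaps until no trivial annulus remains. The spherical sheets then contain no ends of annuli. Discard them, and call what remains of $V$ its \textbf{reduction} $V'$. It lies in $N^e$.

A swap between parallel links does not change the intersection numbers of $V$ with the edges. Neither does a swap between copies of $F$, since the two discs have equal weight and the edge weights are independent. A swap between a copy of $F$ and a link adds or subtracts the difference of a displaced link and a link. Hence, in $\W$,
\begin{equation}\label{e:red}
V-V'\ \text{ is an integer combination of links and displaced links.}
\end{equation}

\subsection{Carried surfaces are injective}

The argument of this subsection takes the place of the corner count in \cite{JO,BT}. A path in $\widetilde M$ is \textbf{efficient} if it meets the preimage of $N^e$ in whole fibres away from the branch locus, and crosses each lift of $F$ or of an ideal link at most once.

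\begin{lemma}\label{l:inj}
Every carried surface is injective. If $V$ is two-sided and carried, then an efficient path meets each component of the preimage of $V'$ at most once.
\end{lemma}

\begin{proof}
Since $\pi_1M$ is torsion free, we may double and assume that $V$ is two-sided. Lift the system that remains after the swaps to $\widetilde M$. The sheets of positive genus become \emph{planes}, which cut $\widetilde M$ into simply connected \emph{regions}. The exchange annuli become \emph{strips}. By Corollary~\ref{c:distinct}, each strip joins two distinct planes. The lifted patches are simply connected.

A \emph{step} goes from a patch to one on the other side of an adjacent strip. It either stays on its plane or \emph{switches} to the other plane of the strip. A \emph{route} is a non-empty sequence of steps in which consecutive steps use different strips. A non-backtracking sequence of adjacent patches in a lift of $V'$ is a route.

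The patches of a plane form a tree, so a route uses no strip twice while it enters, crosses and leaves one plane. The strips in a region $R$ cut it into pieces that also form a tree $T_R$. It follows that a route that switches only in $R$ traces a geodesic in $T_R$.

\textbf{Removing returns.} Suppose a route leaves a plane $\Pi$ and returns to it. Choose such an excursion with fewest switches. The planes it visits in between are distinct. Since the dual graph of the planes is a tree, all its switches take place in one region $R$.

The excursion traces a geodesic in $T_R$. So its first and last strips each separate its first patch from its last, both in $R$ and in $\Pi$. The direct route in $\Pi$ between these two patches therefore has the same first and last strips, and we may substitute it. Repeating this, we turn any route into one with the same first and last patches that never returns to a plane.

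In particular, no route ends where it began. Hence each lift of a component of $V'$ is a tree of simply connected patches. So $V'$ and $V$ are injective.

\textbf{Efficient paths.} Let $\gamma$ be efficient. After a small perturbation it misses the strips, and it meets each plane at most once. Consider a route without returns that starts in a patch meeting $\gamma$. We claim that on each plane meeting $\gamma$, the route moves away from $\gamma$ at every step, including the steps entering and leaving that plane.

This holds on the first plane. Suppose it holds on $\Pi$, and let $\Pi'$ be the next plane on the route that meets $\gamma$. A plane crossed by $\gamma$ between $\Pi$ and $\Pi'$ would separate them, and so would be visited by the route. Hence $\Pi$ and $\Pi'$ are consecutive along $\gamma$ and bound a common region $R$. Between them the route switches only in $R$, as it has no returns.

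The arc $\gamma\cap R$ lies in one vertex of $T_R$. The route leaves $\Pi$ moving away from this vertex and then follows a geodesic. So it enters $\Pi'$ moving away from $\gamma$, and it continues to do so in $\Pi'$. This proves the claim. Thus no route joins two patches that meet $\gamma$.
\end{proof}

\subsection{Peripheral summands}\label{s:per}

\begin{lemma}\label{l:peripheral}
Let $H$ and $V$ be two-sided carried surfaces, with $V$ connected and peripheral. Then $H+mV\preceq H$ for all $m\ge1$.
\end{lemma}

\begin{proof}
If $V$ is a sphere, this follows from Lemmas~\ref{l:ball} and~\ref{l:inj}. The same lemmas give $X\preceq X+B\preceq X$ whenever $X$ is carried and $B$ is a link or a displaced link. By \eqref{e:red}, we may therefore replace $H$ and $V$ by their reductions, placed in general position in $N^e$.

By (W1), $V$ cuts off a collar of an end of $M$. The lifts $U_\kappa$ of this collar are pairwise disjoint. They are indexed by the lifts $\kappa$ of that end.

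\textbf{Claim.} \emph{Where $\partial U_\kappa$ crosses a component $\widetilde H_0$ of the preimage of $H$, the fibre direction pointing into $U_\kappa$ points to the side of $\widetilde H_0$ that contains $\kappa$.}

Take the lifted fibre of $N^e$ through a generic point of the crossing. It is efficient by Corollary~\ref{c:distinct}. We extend it in the given direction. It ends on a thickened plane, facing a component $c$ of the complement of the preimage of $N^e$. If $c$ is a lifted end of $M$, we stop.

Otherwise $c$ meets a second thickened plane. If $c$ abuts a lift of $L^e$, this follows from Corollary~\ref{c:distinct}. If not, $c$ is a whole region between lifts of $F$ and the ideal links. Were it bounded by one plane, it would cover a compact orientable 3--manifold whose connected boundary has positive genus and is included by an isomorphism on $\pi_1$. This is impossible by duality. So we may cross $c$ to a different plane, follow a fibre, and repeat.

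The resulting efficient ray meets neither $\partial U_\kappa$ nor $\widetilde H_0$ again, by Lemma~\ref{l:inj}. So it stays in $U_\kappa$. The collar is compact outside a neighbourhood of its end. Hence $U_\kappa$ lies within bounded distance of $\kappa$ in the tree dual to the lifts of $F$ and the ideal links. The ray must therefore stop, and it can only stop at $\kappa$. This proves the claim.

Let $T$ be the tree dual to the preimage of $H$. For each $\kappa$, attach a ray to $T$ at the vertex containing $\kappa$. We label each point $y\in\widetilde M$ off the preimage of $H\cup mV$ by a vertex of this enlarged tree. Start with the vertex containing $y$. If $y$ lies in exactly $j$ of the $m$ nested collars at $\kappa$, move $j$ steps towards the end of the ray of $\kappa$.

The labels on the two sides of each piece of the lifted surfaces, cut along their double curves, span an edge. By the claim, the four quadrants at a double curve receive three consecutive labels, and the two quadrants lying vertically between the surfaces receive the middle one. The regular exchange merges exactly these two quadrants.

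So each component of the preimage of $H+mV$ is assigned a single edge, equivariantly. Its stabiliser thus preserves either a lifted component of $H$ or some $\kappa$. This gives $H+mV\preceq H$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(1)}

Call an admissible face of $Q_0(\tri)$ \textbf{pure} if every connected two-sided surface that it carries is either a link or essential. Faces of a pure face are pure.

Among the normal surfaces isotopic to $S$ and carried by the neighbourhood above, choose one with smallest carrier $C$. From now on call it $F$. We claim that $C$ is pure.

If not, Lemma~\ref{l:inj} gives a connected two-sided peripheral $V$ with $0\ne x(V)\in C$. Subtract the largest possible multiple of $x(V)$ from $x(F)$ and rescale. This gives
\[n\,x(F)=x(H)+m\,x(V),\]
where $H$ is two-sided and lies in a proper face of $C$. Then $F$ is a component of $H+mV$. By Lemma~\ref{l:peripheral}, $\pi_1F$ is conjugate into $\pi_1H_0$ for some component $H_0$ of $H$.

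So $F$ embeds in the cover with group $\pi_1H_0$. There it represents $[\pi_1H_0:\pi_1F]$ times a generator of $H_2\cong\mathbb Z$. A connected embedded surface represents zero or a primitive class, so the index is one. By (W2), $H_0$ is isotopic to $F$. This contradicts the choice of $C$, and so $C$ is pure.

The statement about $\chi$ needs one more lemma, which is also used in \S\ref{s:tori}. Let $H$ be link-free with carrier $C$, and let $N$ be the neighbourhood determined by $C$. A \textbf{free sector} of $H$ is a sector on which $H$ has weight zero. By (N3), it is a subsurface of exactly one link. Each triangle type not used by $H$ lies over a free sector, so every link contains at least one.

\begin{lemma}\label{l:free}
Let $H$ be link-free with pure carrier. Each null-homotopic boundary curve of a free sector bounds a disc in its link that contains no free sector. Hence a spherical link contains exactly one free sector, and each free sector of an ideal link contains an essential simple closed curve.
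\end{lemma}

\begin{proof}
Double $H$ if necessary, and build $L$ from it. The curve lies on a link $B$ and is an end of a vertical boundary annulus of $L$. The other end bounds a disc in $H$. Take $D\subset B$ as in $(*)$ and form the displaced link.

It is peripheral, so by purity it is a link. It misses the free sectors of all links other than $B$, so it is $B$. It therefore meets every free sector of $B$, and none of them lies in $D$.
\end{proof}

Fix a material vertex. The triangle coordinates there of a link-free surface have the form $\ell_\tau(x)-\min_\sigma\ell_\sigma(x)$, where the $\ell_\tau$ are rational linear functions on $C$. At a rational interior point of $C$, all minimising types lie over a single sector, so their functions coincide identically. The minimum is thus linear near every rational interior point, and hence on all of $C$.

It follows that adding link-free surfaces in $C$ creates no spherical links. So
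\[nF+\Sigma_0=\sum n_iV_i,\]
where the $V_i$ are essential $Q_0$--vertex surfaces in $C$ and $\Sigma_0$ consists of ideal links. As $\chi(\Sigma_0)\le0$, the inequality $\chi(F)<0$ forces $\chi(V_i)<0$ for some $i$. \qed

\section{Essential tori}\label{s:tori}

Suppose $S$ is a torus. By the previous section, some pure face contains the coordinate of an essential torus. Let $C$ be a minimal such face, with neighbourhood $N$ and weight space $\W$.

A connected carried surface other than a link has $\chi\le0$. If it has $\chi=0$, then it or its double is an essential torus, so its carrier is exactly $C$.

Let $q$ be a linear function of the quadrilateral coordinates whose coefficients are positive and linearly independent over $\mathbb Q$. Let $F$ minimise $q$ among the connected carried surfaces with $\chi=0$ that are not links. Thus $F$ is a torus or a Klein bottle. We build $L$ from $F$. Call a link \textbf{large} if its genus is at least two, and \textbf{small} otherwise.

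\subsection{Free sectors control the dimension}

\begin{lemma}\label{l:dim}
Let $f_B$ be the number of free sectors of $F$ in the link $B$. Then
\[\dim C\le1+\sum_{B\ \mathrm{large}}(f_B-1).\]
\end{lemma}

\begin{proof}
Let $\W_0\subset\W$ consist of the weights that vanish on all free sectors of $F$ in large links. By (N4), it suffices to show that $\W_0$ is spanned by $F$ and the small links.

In the quotient of $\W_0$ by the small links, let $K$ be the cone on which all quadrilateral coordinates, and all triangle coordinates at large links, are non-negative. Then $F$ is an interior point of $K$, and forgetting triangles embeds $K$ in $C$. The integer points of its image are the link-free carried surfaces that miss the free sectors of $F$ in large links. We must show that $K$ is a ray.

\textbf{All components of a surface in $K$ have $\chi=0$.} Given $V\in K$, there are $n$ and $W\in K$ with $V+W=nF+\Sigma_0$, where $\Sigma_0$ consists of small links. So $\chi(V)+\chi(W)\ge0$. Every component of $V$ or $W$ has $\chi\le0$, and the assertion follows. In particular, every non-zero rational point of $K$ has carrier $C$.

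Now let $V$ be the first integer point on an extremal ray of $K$. It is connected, and so it is a torus or a Klein bottle.

\textbf{$V$ has weight at most two on a sector of a link that contains an essential simple closed curve.} Otherwise, three disjoint essential two-sided curves in $V$ lie over that curve. They are parallel in $V$ and inherit transverse orientations from it. Two of them bound an annulus $A\subset V$ with one orientation pointing in and the other pointing out.

The jumps in multiplicity along the two curves cancel, so both $A$ and $V\setminus A$ satisfy the branch equations. This writes $V$ as a sum of two non-empty surfaces in $K$, which contradicts the choice of $V$.

\textbf{Conclusion.} Let $t>0$ be maximal with $H=F-tV\in K$. If $H=0$, then the interior point $F$ is extremal, and $K$ is a ray.

Otherwise $H$ has carrier $C$. So $H$ vanishes on a triangle type at a large link that $V$ uses. This type lies over a free sector of a multiple of $H$, which contains an essential curve by Lemma~\ref{l:free}. On that sector $V$ has weight one or two, and $F$ has positive integer weight. Hence $t\ge\frac12$.

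Therefore $2F-V$ is an integer point of $K$, and it is non-zero since $V$ is primitive. The choice of $F$ gives $q(V)\ge q(F)$ and $q(2F-V)\ge q(F)$. So $q(V)=q(F)$, and hence $V=F$. Again $K$ is a ray.
\end{proof}

\subsection{Parallel annuli}

Fix a large link $B$. Cap off the null-homotopic boundary curves of its free sectors with the discs from Lemma~\ref{l:free}. This gives $f_B$ disjoint \textbf{pieces} of $B$. All their boundary curves are essential.

\begin{lemma}\label{l:annuli}
Each isotopy class of annuli in $B$ contains at most $r$ pieces, where $r$ is as in Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
We first note a consequence of the choice of $F$.
\begin{itemize}
\item[$(\dagger)$] Let $H$ be a carried surface with $\chi(H)=0$ that meets a free sector of $B$ and misses those of the spherical links. Then $q(H)>q(F)$, and $H$ meets every sector that $\Sigma$ misses.
\end{itemize}
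Indeed, $H$ has no spherical component, so all its components have $\chi=0$. The component meeting the free sector is neither a link nor $F$. It therefore has carrier $C$ and a larger value of $q$ than $F$.

Let $a_1,\dots,a_k$, with $k\ge1$, be the pieces in one class, ordered from left to right. Let $R_1,\dots,R_{k-1}$ be the annuli between them. Let $R_0$ and $R_k$ be thin annuli just outside $a_1$ and $a_k$.

The $R_i$ contain no free sectors. So the fibres of $L$ carry them to disjoint essential annuli $\widehat R_i$ in $\widehat F=\partial N(F)$, each with a direction from left to right. The surface $\widehat F$ consists of one or two tori. Call $R_i$ and $R_j$ \textbf{coherent} if their images lie on the same torus and have the same direction.

Suppose $R_i$ and $R_j$ are coherent, with $i<j$. Let $a\subset B$ be the annulus between them. Let $A\subset\widehat F$ run from the right edge of $\widehat R_i$ to the left edge of $\widehat R_j$, and let $A'$ be the complementary annulus in that torus. Join $a$ to $A'$ by the two vertical annuli and tilt. By (N2), this gives a carried surface $H$ to which $(\dagger)$ applies.

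If $A'$ projected injectively to $F$, then $H\le F+B$ in $\W$, and so $q(H)\le q(F)$. Hence $A'$ does not project injectively.

\textbf{$F$ is a torus.} Here $A'$ always projects injectively, so there are no coherent pairs. Thus $k+1\le4$.

Suppose $\widehat R_i$ and $\widehat R_j$ lie on the same torus and have opposite directions. Take $a$, the two vertical annuli at its boundary, and an annulus of $\widehat F$ between their other ends. Together they form an embedded one-sided surface with $\chi=0$, that is, a Klein bottle. So if $M$ contains no Klein bottle, then $k+1\le2$. If $F$ also separates, then $B$ faces only one torus of $\widehat F$, and $k\ge1$ is impossible.

\textbf{$F$ is a Klein bottle.} Let $\iota$ be the covering involution of the torus $\widehat F$, and consider a coherent pair. If $A$ projected injectively, then $0\le H-F\le F+B$, and the surface $H-F$ would contradict $(\dagger)$. So each of $A$ and $A'$ meets its own image under $\iota$.

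Suppose $\partial A$ crosses $\iota\partial A$. Near a crossing there is a point $z$ such that $z$ and $\iota z$ both lie just inside $A$. Along $\partial A$, the bundle $L$ lies on the side of $A'$. So the fibre through $z$ misses both $\Sigma$ and $H$, contrary to $(\dagger)$.

Hence $\partial A\cup\iota\partial A$ consists of four disjoint curves, which cut $\widehat F$ into a cycle of four annuli. Neither $A$ nor $A'$ is disjoint from its image. This forces $\iota$ to act on the cycle as a reflection, with one invariant annulus in $A$ and the other in $A'$. An invariant annulus projects to a M\"obius band in $F$.

Suppose six of the $R_i$ are mutually coherent. Group their images into three pairs of neighbours around $\widehat F$. The pairs span three disjoint annuli, and each contains the annulus $A$ or $A'$ of its pair. This gives three disjoint M\"obius bands in a Klein bottle, which is impossible. So each of the two directions occurs at most five times, and $k+1\le10$.
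\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(2)}

Let $B$ be a large link of genus $g$. Each boundary curve of a piece is joined to $\widehat F$ by a $\pi_1$--injective vertical annulus. So if $B$ is not one of the links listed in the theorem, then $f_B=1$.

In any case, at most $2g-2$ pieces have negative Euler characteristic. The other pieces are annuli in at most $3g-3$ isotopy classes. By Lemma~\ref{l:annuli},
\[f_B-1\le2g-3+r(3g-3).\]
Now apply Lemma~\ref{l:dim}. Either $F$ or $2F$ is the required torus. \qed

\section{Examples}

We now prove Theorem~\ref{t:sharp}. Put $m=\sum(g_i-1)$.

\subsection{The manifold}

Take a tetrahedron with vertices $0,1,2,3$, and make the face pairings $012\to013$ and $023\to123$. The result has two vertices $u,v$ and three edges: a loop at $u$, a loop at $v$, and an edge from $u$ to $v$. Remove an open neighbourhood of the 1--skeleton, and call the remaining handlebody a \textbf{block}.

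The boundary of a block consists of two pairs of pants, also called $u$ and $v$, together with two \emph{loop annuli} and one \emph{long annulus}. A block has a hyperbolic structure, built from a regular ideal octahedron, in which the pants are totally geodesic and the annuli are cusps~\cite{CFMP}. So the pants and annuli are incompressible. Also, no properly embedded disc crosses the annuli exactly once, since its double would compress a cusp torus.

Let $Z$ be an orientable Seifert fibred space over a disc with two cone points of order three. Take $m$ blocks, with pants $u_j,v_j$ for $j\in\mathbb Z/m$. Glue their $3m$ annuli to disjoint fibred annuli in $\partial Z$, compatibly with orientations, in the following cyclic order.

First place the long annuli in the order $1,\dots,m$, each running from $u_j$ to $v_j$. Partition the $m$ pairs $\{v_j,u_{j+1}\}$ into groups of $g_1-1,\dots,g_b-1$ pairs. For each group, choose one of its pairs $\{v_j,u_{j+1}\}$. Insert the loop annuli of all pants of that group between the long annuli $j$ and $j+1$.

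Call the result $\overline M$. The unused annuli of $\partial Z$ connect all the pants within each group, and never connect different groups. So the components of $\partial\overline M$ have genera $g_1,\dots,g_b$.

The manifold $\overline M$ is a union of irreducible pieces along incompressible annuli. So it is irreducible, and $\pi_1Z$ injects into its fundamental group. A compressing disc for $\partial\overline M$ that meets the annuli minimally must meet them, and only in spanning arcs. An outermost arc would cut off a disc, in a block or in $Z$, that crosses the annuli exactly once. Neither kind of piece contains such a disc. Hence $\overline M$ is $\partial$--irreducible, and a parallel copy of $\partial Z$ is an essential torus.

\subsection{The triangulation}

In the base disc, join the two cone points by an arc. Attach $3m$ legs to this arc, \emph{alternately on its two sides}, running out to the gluing annuli. Take the preimage of this tree in $Z$, and extend it by the dual spines of the blocks.

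This is a simple spine of $\overline M$ with one true vertex in each block. It has a triple circle over each trivalent vertex of the tree and over each cone point. Its 2--components are annuli, one for each of the $3m$ legs and one for each of the $3m+1$ segments of the arc.

Perform a lune move, also called a 0--2 move, along a spanning arc of each annulus. Every annulus becomes a disc, and every triple circle acquires true vertices. The spine is now special, so it is dual to an ideal triangulation $\tri$; see \cite[Chapter~1]{Ma}. It has $13m+2$ tetrahedra.

Each lune move contributes a \textbf{pillow} of two tetrahedra, each with vertices $P,Q,R_1,R_2$, glued along the two faces containing $R_1R_2$. The edge $PQ$ is dual to the annulus that was cut, and $R_1R_2$ is a new edge. The outer faces $PQR_1$ and $PQR_2$ are dual to segments of the original triple lines at the two ends of the spanning arc.

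Suppose a normal surface has $x_i$ arcs around $P$ and $y_i$ arcs around $Q$ in the face $PQR_i$. Then
\begin{equation}\label{e:pillow}
x_1+y_1=x_2+y_2.
\end{equation}
Conversely, non-negative arc numbers on the outer faces that satisfy \eqref{e:pillow} extend uniquely to admissible coordinates on the pillow with no quadrilateral separating $PQ$ from $R_1R_2$. Each tetrahedron receives $\min(x_1,x_2)$ triangles at $P$ and $\min(y_1,y_2)$ triangles at $Q$. It receives $|x_1-x_2|$ quadrilaterals, whose type depends on the sign of $x_1-x_2$. The arcs around $R_i$ come from triangles.

\subsection{The normal torus and its carrier}

We use combinatorial area, as in \cite{La}. In each pillow tetrahedron give $PQ$ and $R_1R_2$ the angle $\pi$, and set all other dihedral angles of $\tri$ to zero. The angles around every edge sum to $2\pi$.

Define the area of a normal disc to be the sum of its exterior angles minus $2\pi$. Then a closed normal surface has total area $-2\pi\chi$. All discs in block tetrahedra have positive area, as do the quadrilaterals separating $PQ$ from $R_1R_2$. All other discs have area zero. So a normal torus uses only discs of area zero.

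We now construct a family of solutions. Choose a number $p(w)\ge0$ for each of the $2m$ pairs of pants $w$, and a number $t>0$ that is large compared with all $p(w)$.
\begin{itemize}
\item In the block tetrahedra take only triangles, with $p(w)$ of them at each corner belonging to $w$.
\item On the triple circle over the first cone point, let all three arc numbers be $t/2$.
\item Proceed along the arc. At each trivalent vertex, give the two corners beside the leg the values of $p$ on the corresponding sides of that leg. The third corner is then determined by \eqref{e:pillow} for the preceding segment.
\item Over the second cone point, take three equal arc numbers satisfying \eqref{e:pillow}.
\end{itemize}
Extending over the pillows gives a solution $s(p,t)$ of the standard matching equations.

The pillows of the legs contain no quadrilaterals of $s(p,t)$. Now consider a segment of the arc, with $p=0$. If it joins two trivalent vertices, then $|x_1-x_2|=t$, because the legs alternate. If it ends at a cone point, then $|x_1-x_2|=t/2$. So for small $p$, the solution $s(p,t)$ depends linearly and injectively on $(p,t)$, and it uses exactly the quadrilateral types of $s(0,t)$.

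A normal torus misses the block tetrahedra, and hence misses the edges dual to the legs. By \eqref{e:pillow} it equals $s(0,t)$ for some $t$. A ray contains only one connected two-sided surface, so there is at most one normal torus. The essential torus parallel to $\partial Z$ can be normalised, so there is exactly one. By (N4), its carrier has dimension at least
\[(2m+1)-b=1+\sum_{i=1}^b(2g_i-3).\]

Finally, every incompressible torus in $\overline M$ is isotopic to this one. It separates, and neither side is a twisted interval bundle: one side is $Z$, and the other contains $\partial\overline M$. In an irreducible manifold with boundary, a non-separating torus is incompressible, and so is the boundary of a neighbourhood of a Klein bottle. Hence $\overline M$ contains neither. Theorem~\ref{t:main} with $r=0$ now shows that the dimension is exactly the one displayed. \qed

\end{document}
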